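\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Share}{\mathrm{Share}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Lad}{L_{\mathrm{ad}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\usepackage{hyperref}

\title{Optimal-Rate Adaptive Secret Sharing with One-Bit Shares via Modular Coding Schemes and Locked Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Secret sharing among $N$ players is considered in the case where every share is a single bit. Any $r$ players have to recover the secret with high probability, and the secret has to be semantically secure against an adversary who adaptively opens $t$ shares. At most $r-t$ bits can be shared in this way. Lin, Cheraghchi, Guruswami, Safavi-Naini and Wang approached this bound explicitly for nonadaptive adversaries. They left open the adaptive case, in which their construction loses a constant factor. This problem is settled here. For $r=\Omega(N)$ and $\sigma\geq\log N$, explicit polynomial-time schemes are constructed which share $r-t-O(\sigma\log^{17}N)$ bits with leakage and error probability $2^{-\sigma}$. Thus the optimal rate is achieved, and negligible leakage and error cost only polylogarithmically many bits. The adversary may even ask for arbitrary parities of all shares. The schemes are modular. Their security component decomposes the binary cube into parts of equal size, one for each secret, each of which looks uniform to every parity decision tree of depth $t$. Its seed is stored inside the codeword under a lock, a function whose value stays hidden until almost all of its input has been queried. Locks are constructed by a recursion of doubly logarithmic depth. The same security component gives explicit adaptively secure all-or-nothing transforms and exposure-resilient functions of nearly optimal length.
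\end{abstract}

\section{Introduction}

\subsection{Secret sharing with one-bit shares}

A dealer holds a secret of $k$ bits and hands one bit to each of $N$ players. Any $r$ players should be able to recover the secret, while an adversary who opens $t$ shares should learn nothing about it. With shares from a large field, the ramp version of Shamir's scheme stores $r-t$ symbols, which is optimal \cite{Shamir,BM}. Binary shares behave differently. If both requirements have to hold exactly and $1\leq t<r<N$, then $r-t\geq(N+2)/3$ even for a secret of one bit \cite{CCX,BGK}.

Lin, Cheraghchi, Guruswami, Safavi-Naini and Wang \cite{LCGSW} showed that this obstruction disappears if reconstruction may fail with small probability and perfect secrecy is replaced by \textit{semantic security}. The latter means that the adversary's views of any two secrets are statistically close. For $t=\tau N$ and $r=\rho N$ with arbitrary constants $0\leq\tau<\rho\leq1$, they gave explicit schemes with the optimal secret length $(\rho-\tau-o(1))N$, provided that the adversary fixes its $t$ positions in advance.

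Once secrecy is imperfect, it matters whether the adversary may choose each position after seeing the previous shares. Against such an \textit{adaptive} adversary, the secret length obtained in \cite{LCGSW} is $\Omega((\rho-\tau)N)$. Improving it was left as an open problem, which is recalled in \cite{LCGSW2}. We are not aware of a later improvement.

\subsection{Seeded modular coding schemes}

Our starting point is the treatment of the wiretap channel by Wiese and Boche \cite{WB}. They regard the security component of a code as a decomposition of its domain into parts of equal size, one for each message, and require every single part to be pseudorandom. In their main example, the domain is the edge set of a complete bipartite graph and the parts are Ramanujan graphs. Each message then induces almost the same distribution at the eavesdropper as a uniform input. Semantic security follows without a union bound over the messages, and hence without loss of rate. Reliability is provided by a separate code.

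We follow this plan, but two of its ingredients have to be replaced. First, a bound on the second eigenvalue is too weak a certificate for adaptive adversaries (Remark \ref{rem:spectral}). Second, the security component of \cite{WB} uses a public seed. This is harmless when the eavesdropper's channel does not depend on the seed. An adaptive adversary, however, can look for the seed first and choose its remaining queries accordingly. The seed must therefore be recoverable from $r$ shares and hidden from $t$ queries, and protecting it must cost almost nothing.

\subsection{Affine extractors}

The adaptive scheme of \cite{LCGSW} encodes a secret as a random preimage under an \textit{affine extractor}, a function which is nearly uniform on every large affine subspace. Invertible extractors had been applied to wiretap problems by Cheraghchi, Didier and Shokrollahi \cite{CDS}. An extractor with error $\varepsilon$ protects a uniformly distributed secret, and passing to a worst-case secret of $k$ bits turns $\varepsilon$ into about $2^k\varepsilon$. This is where the constant factor is lost.

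The extractors of Bourgain \cite{Bourgain}, Yehudayoff \cite{Yehudayoff} and Li \cite{Li11} have very small error, but they need subspaces of $\F_2^n$ of dimension $n^{1-o(1)}$. Those of \cite{Li16,Li23} work in polylogarithmic dimension, with polynomially small or constant error. Our construction does not use a seedless affine extractor.

\subsection{Contributions}

\paragraph{Secret sharing}

We construct explicit schemes with one-bit shares whose secret length is
\[
    r-t-O(\sigma\log^{17}N)
\]
for $r=\Omega(N)$ and $\sigma\geq\log N$. Their adaptive leakage and error probability are at most $2^{-\sigma}$ (Theorem \ref{thm:main}). In particular, the rate $\rho-\tau$ is achieved, which solves the problem of \cite{LCGSW}. The loss can be made polylogarithmic with negligible leakage and error, whereas the loss stated in \cite{LCGSW} for nonadaptive adversaries is $o(N)$. Security holds against $t$ adaptively chosen parities of the whole share vector, the kind of leakage studied in \cite{LCGSW2}. No common randomness is needed. We also show that the gap $r-t$ in general has to grow linearly in $\sigma$.

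\paragraph{Parity resolving functions}

The security components are functions $f:\F_2^n\to\F_2^k$ each of whose fibres looks uniform to all parity decision trees of depth $t$. We call them \textit{parity resolving functions}. They are constructed with $k=n-t-O(\sigma\log^{17}(n/\sigma))$ and error $2^{-\sigma}$ (Theorem \ref{thm:resolving}). The guarantee holds for every message, although $2^{-\sigma}$ may be far larger than $2^{-k}$.

\paragraph{Locks}

The seed is masked by the value of a \textit{lock}, a function of $h$ bits which remains nearly uniform after $h-g$ adaptive parity queries. Theorem \ref{thm:lock} gives locks with $d$ output bits, error $2^{-d}$ and $g=O(d\log^{16}(h/d))$. The construction exploits the order of the queries. A value which is still hidden can select a linear map which is in general position with respect to all queries made so far. The output of this map then yields a value which stays hidden longer. Dependencies between successive values are removed by raising the algebraic degree, and a doubling recursion keeps the degree at $O(\log\log h)$.

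\paragraph{Exposure resilience}

Dodis, Sahai and Smith \cite{DSS} obtained adaptively secure all-or-nothing transforms and exposure-resilient functions with nearly optimal parameters by a probabilistic construction. The explicit functions of Kamp and Zuckerman \cite{KZ} need more than $\sqrt n$ of the $n$ input bits to remain unread. The extractors of \cite{GRS,Rao} output almost as many bits as remain unread, but their error exceeds $2^{-k}$. Corollary \ref{cor:erf} gives explicit constructions whose length is within a polylogarithmic additive term of the number of unread bits.

\subsection{Other work used in the constructions}

Deriving the seed of a linear extractor from the source itself goes back to Gabizon, Raz and Shaltiel \cite{GRS} and Gabizon and Raz \cite{GR}. That a one-sided bound on the probability of each leaf suffices to fool decision trees was exploited by Hoza and Lv \cite{HL}. Their generators have nearly optimal seed length, but they are not required to carry a decodable message. Increasing degrees are used to remove dependencies in \cite{Bourgain,Li11}, and the correlation bound we need is the Cauchy--Schwarz argument of \cite{BNS,VW}. Our linear maps come from the expanders of Guruswami, Umans and Vadhan \cite{GUV}. Their linear form, and the duality between linear condensers and extractors, are due to Cheraghchi \cite{Cheraghchi}. Finally, our erasure code adapts the control blocks of Guruswami and Smith \cite{GS}. Randomized affine codes of this type also serve as the second component in \cite{LCGSW}.

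\subsection{Overview}

Sections \ref{sect:prelims}--\ref{sect:asymptotics} develop the results and include the shorter proofs. After the preliminaries, Section \ref{sect:schemes} defines binary secret sharing schemes. Section \ref{sect:resolving} introduces parity resolving functions and the modular schemes built from them, and Section \ref{sect:construction} constructs these functions from locks. The consequences are drawn in Section \ref{sect:asymptotics}. The two longer proofs, for locks and for erasure codes, occupy Sections \ref{sect:lockproof} and \ref{sect:erasureproof} and can be read independently. Section \ref{sect:conclusion} discusses limitations. The appendices contain the proofs of three lemmas.

\section{Preliminaries}\label{sect:prelims}

\subsection{Basic definitions and notation}

Logarithms are to base $2$. We write $\F$ for $\F_2$, $\Tr$ for the trace from a binary extension field to $\F$, and $x_R$ for the restriction of a vector $x$ to the coordinates in $R$. Lengths, dimensions and security parameters are integers. A construction is \textit{explicit} if a single algorithm, given the parameters, evaluates it in time polynomial in the lengths involved. Irreducible polynomials over fields of characteristic $2$ can be found in deterministic polynomial time \cite{Shoup}.

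A uniform random element of a finite set $V$ is denoted by $U_V$. The \textit{statistical distance} of two distributions is
\[
    \Delta(P,Q)=\frac12\sum_z\lvert P(z)-Q(z)\rvert=\sum_z\max\{Q(z)-P(z),0\},
\]
and the same notation is used for random variables. Let $\nu$ be a nonnegative measure on $\F^d$ such that $\lvert\sum_y\nu(y)(-1)^{\langle\xi,y\rangle}\rvert\leq\beta$ for all $\xi\neq0$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:xor}
    \sum_{y\in\F^d}\bigl\lvert\nu(y)-2^{-d}\nu(\F^d)\bigr\rvert\leq2^{d/2}\beta.
\end{equation}

A \textit{flat} is a nonempty affine subspace. A linear map $A:\F^n\to\F^w$ is \textit{onto on} the flat $V$ if $AV=\F^w$. This depends only on the linear subspace parallel to $V$, and it implies that $AU_V$ is uniform.

\subsection{Parity trees}

A \textit{parity tree} $T$ of depth $t$ on $\F^n$ successively evaluates $t$ affine functions $\F^n\to\F$ at its input $x$. Each function may depend on the earlier answers. The sequence of answers is denoted by $T(x)$. Reading $t$ coordinates adaptively is a special case. A randomized adversary is a mixture of trees, so it need not be considered separately.

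If $X$ is uniform on a flat $V$, then conditioned on $T(X)$ it is uniform on the flat
\[
    W=\{x\in V:T(x)=T(X)\},
\]
whose dimension is at least $\dim V-t$. We call $W$ the \textit{leaf} of $X$. If $\phi$ is an affine map, then $x\mapsto T(\phi(x))$ is again a parity tree of depth $t$.

\subsection{Seeded linear maps}

Two families of linear maps will be used. The first retains a constant fraction of the dimension of a flat, and the second retains almost all of it.

\begin{lem}\label{lem:A}
    Let $a\geq\max\{2,\log n\}$ and $1000a\leq D\leq n$. There are explicit linear maps $A_s:\F^n\to\F^{\lceil0.9D\rceil}$, indexed by $s\in\F^{50a}$, such that for every flat $V$ of dimension at least $D$, the fraction of $s$ for which $A_s$ is not onto on $V$ is at most $2^{-a}$.
\end{lem}

\begin{lem}\label{lem:M}
    Let $a\geq\max\{2,\log n\}$, $1\leq k\leq n-1000a$, and let $\lambda\geq\log(n/a)$ be an integer. There are explicit surjective linear maps $M_s:\F^n\to\F^k$, indexed by $s\in\F^{50a\lambda}$, such that for every flat $V$ of dimension at least $k+1000a$, the fraction of $s$ for which $M_s$ is not onto on $V$ is at most $\lambda2^{-a}$.
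\end{lem}

\begin{proof}[Proofs of Lemmas \ref{lem:A} and \ref{lem:M}]
    See Appendix \ref{app:linear}.
\end{proof}

\section{Binary Secret Sharing Schemes}\label{sect:schemes}

Let $N\geq2$ and $0\leq t<r\leq N$. An \textit{$(N,t,r,k)$ scheme} consists of a randomized map $\Share:\F^k\to\F^N$ and of a map $\Rec_R:\F^R\to\F^k$ for every set $R$ of $r$ players. Its \textit{error probability} is
\[
    \Pe=\max_{m,R}\Prob\bigl[\Rec_R(\Share(m)_R)\neq m\bigr].
\]
As in \cite{LCGSW}, the set $R$ is arbitrary but does not depend on the shares. The \textit{adaptive leakage} is
\[
    \Lad=\max_{m,m',T}\Delta\bigl(T(\Share(m)),T(\Share(m'))\bigr),
\]
where $T$ ranges over the parity trees of depth $t$ on $\F^N$. The adaptive privacy error of \cite{LCGSW} is the same maximum over trees which only read coordinates, so it is at most $\Lad$.

The following is a finite-length form of the rate bound of \cite{LCGSW}. Its proof only uses nonadaptive adversaries.

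\begin{lem}\label{lem:converse}
    If $\Pe+\Lad<1/2$, then $k\leq r-t$.
\end{lem}

\begin{proof}
    Fix $I\subset R$ with $\lvert I\rvert=t$ and $\lvert R\rvert=r$. For $z\in\F^I$, let $\mathcal M(z)$ be the set of values of $\Rec_R$ on the $2^{r-t}$ extensions of $z$. Every $m$ satisfies
    \[
        \Prob[m\in\mathcal M(\Share(0)_I)]\geq1-\Pe-\Lad>1/2.
    \]
    Summation over $m$ gives $2^{r-t}>2^{k-1}$.
\end{proof}

\section{Parity Resolving Functions}\label{sect:resolving}

\subsection{Parity resolving functions}

The next definition plays the role which biregular irreducible functions have in \cite{WB}. It combines a regularity condition with a condition on each individual part.

\begin{defn}\label{defn:resolving}
    A function $f:\F^n\to\F^k$ is \textit{$(t,\varepsilon)$-parity resolving} if the following hold for every $m\in\F^k$.
    \begin{enumerate}
        \item \textit{Regularity:} $\lvert f^{-1}(m)\rvert=2^{n-k}$.
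        \item \textit{Resolvability:} $\Delta\bigl(T(U_{f^{-1}(m)}),T(U_{\F^n})\bigr)\leq\varepsilon$ for every parity tree $T$ of depth $t$.
    \end{enumerate}
    We call $f$ explicit only if, in addition to evaluating $f$, one can sample $U_{f^{-1}(m)}$ in polynomial time.
\end{defn}

\begin{rem}\label{rem:spectral}
    Let $k\geq1$, and let $\beta$ be the largest modulus of a nontrivial Fourier coefficient of $U_{f^{-1}(m)}$. This is the normalized second eigenvalue modulus of the Cayley graph generated by the fibre. The probability of each leaf differs from its probability under $U_{\F^n}$ by at most $\beta$, so the distance in condition 2) is at most $2^{t-1}\beta$. But Parseval's identity forces $\beta^2\geq2^{k-n-1}$. This certificate is therefore void for $k\geq n-2t+3$, whereas we aim at $k\approx n-t$.
\end{rem}

\subsection{Modular schemes and their security}

An \textit{affine erasure code} $(\phi,\psi)$ with parameters $(N,r,n)$ consists of affine maps $\phi_\omega:\F^n\to\F^N$, a random index $\Omega$, and decoders $\psi_R:\F^R\to\F^n$ for $\lvert R\rvert=r$. The decoders are not given $\Omega$. The error probability of the code is
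\[
    \Pe(\phi,\psi)=\max_{x,R}\Prob\bigl[\psi_R(\phi_\Omega(x)_R)\neq x\bigr].
\]
Together with a parity resolving function $f:\F^n\to\F^k$, it determines the \textit{modular scheme}
\[
    \Share(m)=\phi_\Omega(U_{f^{-1}(m)}),\qquad\Rec_R=f\circ\psi_R,
\]
where $\Omega$ and $U_{f^{-1}(m)}$ are independent.

\begin{lem}\label{lem:modular}
    If $f$ is $(t,\varepsilon)$-parity resolving, then the modular scheme has $\Pe\leq\Pe(\phi,\psi)$ and $\Lad\leq2\varepsilon$.
\end{lem}

\begin{proof}
    The secret is recovered whenever $\psi_R$ is correct. For every $\omega$ and every parity tree $T$ of depth $t$, the map $T\circ\phi_\omega$ is a parity tree of depth $t$. Hence $T(\Share(m))$ is within distance $\varepsilon$ of $T(\phi_\Omega(U_{\F^n}))$, which does not depend on $m$.
\end{proof}

\section{Parity Resolving Functions and Locks}\label{sect:construction}

\subsection{Locks}

\begin{defn}
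    Let $V\subset\F^h$ be a flat and let $X$ be uniform on $V$. A function $K:\F^h\to\F^d$ is a \textit{$(t,\varepsilon)$-lock on $V$} if every parity tree $T$ of depth $t$ satisfies
    \[
        \Delta\bigl((T(X),K(X)),(T(X),U_{\F^d})\bigr)\leq\varepsilon,
    \]
    where $U_{\F^d}$ is independent of $X$.
\end{defn}

The distance in this definition equals $\E\,\Delta(K(U_W),U_{\F^d})$, where $W$ is the leaf of $X$. Thus a lock has to be nearly uniform on a typical leaf of each tree, whereas an affine extractor has to be nearly uniform on every large flat. If a set $\mathcal B(W)\subset\F^d$ of density at most $\beta$ is assigned to each leaf, then
\begin{equation}\label{eq:avoid}
    \Prob[K(X)\in\mathcal B(W)]\leq\varepsilon+\beta.
\end{equation}

\begin{thm}\label{thm:lock}
    Let $d\geq\max\{2,\log h\}$, and let $J\geq\max\{1,30\log(h/d)\}$ be a power of two. Assume that $g=2^{10}J^{16}d$ is at most $h$. Then there is an explicit $(h-g,2^{-d})$-lock $K:\F^h\to\F^d$ on $\F^h$.
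\end{thm}

\begin{proof}
    See Section \ref{sect:lockproof}.
\end{proof}

\subsection{Construction of parity resolving functions}

A lock with a short output suffices to protect a message of any length. The message is encoded by the randomized inverse of a seeded linear map, and the lock hides the seed.

\begin{thm}\label{thm:resolving}
    There is an absolute constant $C_1$ with the following property. If $t\geq0$, $\max\{2,\log n\}\leq\sigma\leq n/2$ and
    \[
        1\leq k\leq n-t-C_1\sigma\log^{17}(n/\sigma),
    \]
    then there is an explicit $(t,2^{-\sigma-1})$-parity resolving function $f:\F^n\to\F^k$.
\end{thm}

\begin{proof}
    Put $\lambda=\lceil\log(n/\sigma)\rceil$, and let $J$ be the least power of two with $J\geq30\lambda$. Define
    \[
        a=3\sigma,\quad\ell=50a\lambda,\quad g=2^{11}J^{16}\ell,\quad h=t+g,\quad n'=n-\ell.
    \]
    Since $\ell+g+1000a=O(\sigma\lambda^{17})$, a sufficiently large $C_1$ ensures that
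    \begin{equation}\label{eq:room}
        n'-h\geq k+1000a.
    \end{equation}
    Let $M_s:\F^{n'}\to\F^k$, $s\in\F^\ell$, be the maps of Lemma \ref{lem:M}, and put $\eta=\lambda2^{-a}$. Apply Theorem \ref{thm:lock} with $d=2\ell$ and keep the first $\ell$ output bits. This gives a $(t,2^{-2\ell})$-lock $K:\F^h\to\F^\ell$. Denote the first $h$ coordinates of $x\in\F^{n'}$ by $\bar x$, and set
    \begin{equation}\label{eq:f}
        f(x,c)=M_{c+K(\bar x)}\,x\qquad(x\in\F^{n'},\ c\in\F^\ell).
    \end{equation}

    The map $(x,s)\mapsto(x,s+K(\bar x))$ is a bijection and every $M_s$ is surjective, so $f$ is regular. Fix a message $m$ and let $X_s$ be uniform on $M_s^{-1}(m)$. Then $(X_s,s+K(\bar X_s))$ with uniform $s$ is uniform on $f^{-1}(m)$. In particular, $f$ is explicit.

    Now fix a parity tree $T$ of depth $t$. For each $c$, the map $T(\cdot,c)$ is a parity tree on $\F^{n'}$. We reveal to the adversary both $c$ and the leaf $W$ of $x$ in this tree, which together determine $T(x,c)$. The distributions of $(c,W)$ under $U_{\F^n}$ and $U_{f^{-1}(m)}$ are, respectively,
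    \begin{align*}
        Q(c,W)&=2^{-\ell-n'}\lvert W\rvert,\\
        P(c,W)&=2^{-\ell}\sum_s\Prob[X_s\in W,\ K(\bar X_s)=c+s].
    \end{align*}
    It is enough to bound $\Delta(P,Q)$.

    Let $\mathcal S$ be the set of $s$ for which $M_s$ is onto on $\{x:\bar x=0\}$. By \eqref{eq:room}, its density is at least $1-\eta$. For $s\in\mathcal S$, write $M_s=[M'\;M'']$, where $M'$ has $h$ columns, and let $G$ be a right inverse of $M''$. Then $X_s$ is distributed as
    \[
        \bigl(Y,\;G(m+M'Y)+Z\bigr),
    \]
    where $Y$ and $Z$ are independent and uniform on $\F^h$ and $\ker M''$. For each value of $Z$, this is an affine function of $Y=\bar X_s$. Hence $T(\cdot,c)$ acts on $Y$ as a parity tree of depth $t$. Since $K$ is a lock, the numbers
    \[
        \delta(s,c,W)=\bigl\lvert\Prob[X_s\in W,\ K(\bar X_s)=c+s]-2^{-\ell}\,\Prob[X_s\in W]\bigr\rvert
    \]
    satisfy
    \begin{equation}\label{eq:delta}
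        \sum_W\delta(s,c,W)\leq2^{1-2\ell}\qquad(s\in\mathcal S,\ c\in\F^\ell).
    \end{equation}

    Next fix $(c,W)$. As $\dim W\geq n'-t\geq k+1000a$, the map $M_s$ is onto on $W$ for all but a fraction $\eta$ of the seeds. For these seeds,
    \[
        \Prob[X_s\in W]=\frac{2^{-k}\lvert W\rvert}{2^{n'-k}}=2^{-n'}\lvert W\rvert
    \]
    holds exactly, whatever $m$ is. In the sum defining $P(c,W)$, we keep only those seeds which have this property and lie in $\mathcal S$. This gives
    \[
        P(c,W)\geq(1-2\eta)Q(c,W)-2^{-\ell}\sum_{s\in\mathcal S}\delta(s,c,W).
    \]
    No upper bound on $P(c,W)$ is needed, because
    \begin{align*}
        \Delta(P,Q)&=\sum_{c,W}\max\{Q(c,W)-P(c,W),0\}\\
        &\stackrel{(a)}{\leq}2\eta+2^{1-\ell}
        \stackrel{(b)}{\leq}2^{-2\sigma}+2^{1-\ell}
        \leq2^{-\sigma-1}.
    \end{align*}
    Here $(a)$ follows by summing \eqref{eq:delta} over $s$ and $c$, and $(b)$ uses $2\lambda\leq2\sigma\leq2^\sigma$.
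\end{proof}

\begin{rem}
    An affine extractor is a lock. If one only wants the optimal rate, one can take $K$ in \eqref{eq:f} from \cite{Bourgain}. Theorem \ref{thm:lock} is what makes the loss polylogarithmic.
\end{rem}

\section{Asymptotic Consequences}\label{sect:asymptotics}

\subsection{Secret sharing}

The second component of the modular scheme must also have small redundancy.

\begin{thm}\label{thm:erasure}
    There is an absolute constant $C_2$ with the following property. If $N\geq2$, $1\leq r\leq N$, $\sigma\geq\max\{2,\log N\}$ and
    \[
        1\leq n\leq r-C_2\sigma(N/r)^4\log^4N,
    \]
    then there is an explicit affine erasure code with parameters $(N,r,n)$, polynomial-time decoding and $\Pe(\phi,\psi)\leq2^{-\sigma}$.
\end{thm}

\begin{proof}
    See Section \ref{sect:erasureproof}.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
    There is an absolute constant $C$ with the following property. Let $0\leq t<r\leq N$, and let $\sigma,\sigma'$ lie between $\max\{2,\log N\}$ and $N/2$. If
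    \[
        1\leq k\leq r-t-C\sigma\log^{17}(N/\sigma)-C\sigma'(N/r)^4\log^4N,
    \]
    then there is an explicit $(N,t,r,k)$ scheme with $\Lad\leq2^{-\sigma}$ and $\Pe\leq2^{-\sigma'}$. Sharing and reconstruction take time polynomial in $N$.
\end{thm}

\begin{proof}
    Put $n=r-\lceil C_2\sigma'(N/r)^4\log^4N\rceil$. For $C\geq\max\{2,C_1,C_2+1\}$, we have $n\geq k+t+C\sigma\log^{17}(N/\sigma)$, and in particular $n\geq2\sigma$. Thus Theorem \ref{thm:resolving} applies with parameter $\sigma$, and Theorem \ref{thm:erasure} applies with parameter $\sigma'$. The claim follows from Lemma \ref{lem:modular}.
\end{proof}

\begin{cor}\label{cor:rate}
    Fix $0\leq\tau<\rho\leq1$, and let $t=\lfloor\tau N\rfloor$ and $r=\lceil\rho N\rceil$. For all large $N$, there are explicit $(N,t,r,k)$ schemes with either of the following sets of parameters.
    \begin{enumerate}
        \item $k=r-t-O(\log^{19}N)$ and $\Lad,\Pe\leq N^{-\log N}$.
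        \item $k\geq(\rho-\tau-\gamma)N$, $\Lad\leq2^{-\Omega(N)}$ and $\Pe\leq2^{-\Omega(N/\log^4N)}$, for any fixed $0<\gamma<\rho-\tau$.
    \end{enumerate}
    No sequence of schemes with vanishing leakage and error has a rate larger than $\rho-\tau$.
\end{cor}

\begin{proof}
    For 1), take $\sigma=\sigma'=\lceil\log^2N\rceil$. For 2), take $\sigma=\lceil\alpha N\rceil$ and $\sigma'=\lceil\alpha N/\log^4N\rceil$ with a small constant $\alpha$, and note that $\alpha\log^{17}(1/\alpha)\to0$ as $\alpha\to0$. The last statement is Lemma \ref{lem:converse}.
\end{proof}

\subsection{All-or-nothing transforms and exposure-resilient functions}

An \textit{all-or-nothing transform} without a public part is a randomized encoding which can always be decoded from the whole codeword and which hides the message from an adversary who reads all but $u$ bits. An \textit{exposure-resilient function} $f$ is tested by an adversary who is given either $f(X)$ or an independent uniform string, and who then reads all but $u$ bits of the uniform input $X$. In the adaptive versions of \cite{DSS}, the positions may depend on everything the adversary has seen. The error is its distinguishing advantage.

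\begin{cor}\label{cor:erf}
    Let $u\leq n$, $\max\{2,\log n\}\leq\sigma\leq n/2$ and $1\leq k\leq u-C_1\sigma\log^{17}(n/\sigma)$. There are an explicit adaptive exposure-resilient function $\F^n\to\F^k$ and an explicit adaptive all-or-nothing transform $\F^k\to\F^n$ for $u$ unread bits, both with error at most $2^{-\sigma}$.
\end{cor}

\begin{proof}
    Take $f$ from Theorem \ref{thm:resolving} with $t=n-u$. The transform is $m\mapsto U_{f^{-1}(m)}$, and its security follows from the triangle inequality. By regularity, the string $m$ given to an adversary against $f$ is uniform in both experiments. Conditioned on $m$, the input is uniform on $f^{-1}(m)$ in one experiment and on $\F^n$ in the other. Resolvability applies to the tree chosen for this $m$.
\end{proof}

\subsection{Further analysis}

The gap $r-t$ cannot be independent of the error probability. The next lemma adapts the agreement argument behind the bounds for perfect schemes, which is due to Kilian and Nisan (see \cite{CCX,BGK}).

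\begin{lem}\label{lem:gap}
    Every $(N,t,r,k)$ scheme with $k,t\geq1$, $N\geq t+4(r-t)$ and $\Lad\leq1/12$ satisfies $\Pe\geq2^{-4(r-t)-4}$.
\end{lem}

\begin{proof}
    See Appendix \ref{app:gap}.
\end{proof}

In this range, leakage and error $2^{-\sigma}$ with $\sigma\geq4$ thus require $r-t\geq\max\{k,\sigma/4-1\}$. For $r=\Omega(N)$ and $\sigma\geq\log N$, Theorem \ref{thm:main} achieves $r-t=k+O(\sigma\log^{17}N)$.

\section{Proof of Theorem \ref{thm:lock}}\label{sect:lockproof}

The first subsection provides a correlation bound for products in a finite field. The second defines the lock recursively, and the third analyzes the recursion.

\subsection{Products and polynomials of lower degree}

Let $e\geq2$ and $b=\lfloor w/e\rfloor\geq d$. We read the first $eb$ bits of $z\in\F^w$ as elements $z_1,\ldots,z_e$ of $\F_{2^b}$. Let $\pi_{e,d}(z)\in\F^d$ consist of the first $d$ coordinates of the product $z_1\cdots z_e$. Each coordinate of $\pi_{e,d}$ is a polynomial of degree at most $e$ over $\F$.

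\begin{lem}\label{lem:corr}
    Let $A:\F^h\to\F^w$ be onto on the flat $V$, and let $X$ be uniform on $V$. Let $\mathcal Z\subset\F^h$ be the common zero set of any number of polynomials of degree less than $e$. Then every nonzero $\xi\in\F^d$ satisfies
    \[
        \Bigl\lvert\E\Bigl[1_{\{X\in\mathcal Z\}}(-1)^{\langle\xi,\pi_{e,d}(AX)\rangle}\Bigr]\Bigr\rvert\leq2^{1-w/(e2^e)}.
    \]
\end{lem}

\begin{proof}
    The indicator of $\mathcal Z$ is the average of $(-1)^p$ over all $p$ in the span of the defining polynomials. We may therefore replace it by a single $(-1)^p$ with $\deg p<e$. Since $A$ is onto on $V$, there is an affine coordinate system on $V$ whose first $w$ coordinates are those of $Ax$. Fix all coordinates except for the first $eb$. It remains to bound the mean of $(-1)^{\varphi}$ over $\F_{2^b}^e$, where
    \[
        \varphi(z)=\Tr(\theta z_1\cdots z_e)+p'(z),\qquad\theta\neq0,\quad\deg p'<e.
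    \]
    Apply the Cauchy--Schwarz inequality once for each $z_i$. The $i$-th application squares the mean and replaces the exponent by its discrete derivative in a uniformly random direction $v_i$ within the $i$-th block. After $e$ derivatives, $p'$ has vanished and the product has become $v_1\cdots v_e$. Hence
    \[
        \bigl\lvert\E(-1)^\varphi\bigr\rvert^{2^e}\leq\E(-1)^{\Tr(\theta v_1\cdots v_e)}=\Prob[v_1\cdots v_{e-1}=0]\leq e2^{-b}\leq2e\,2^{-w/e}.
    \]
    The claim follows from $2e\leq2^{2^e}$.
\end{proof}

\subsection{The recursion}

Denote the output length in Theorem \ref{thm:lock} by $d_0$, so that $g=2^{10}J^{16}d_0$. Define
\[
    D_0=h,\qquad D_{j+1}=\max\{g,\ D_j-\lfloor D_j/20\rfloor\},\qquad w_j=\lceil0.9D_j\rceil.
\]
The number $D_j$ is the dimension which is guaranteed to remain after the adversary has made $h-D_j$ queries. We have $D_j\leq\max\{g,(39/40)^jh\}$. Since $J\geq30\log(h/d_0)$, it follows that $D_J=g$.

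For a seed $s$ of length $50a$, let $A^j_s:\F^h\to\F^{w_j}$ be the map of Lemma \ref{lem:A} with parameters $D_j$ and $a$. A triple $(i,j,d)$ of nonnegative integers is \textit{admissible} if
\begin{equation}\label{eq:admissible}
    j+2^i\leq J,\qquad d\geq d_0,\qquad2^{16i+10}d\leq g.
\end{equation}
For every admissible triple and every linear map $A:\F^h\to\F^{w_j}$, we define a function $K_{i,j,d}(A,\cdot):\F^h\to\F^d$. For $i=0$, set
\[
    K_{0,j,d}(A,x)=\pi_{2,d}(Ax).
\]
For $i\geq1$, put $j'=j+2^{i-1}$ and $j''=j+2^i$, and set
\begin{align}
    s_1(x)&=K_{i-1,\,j,\,100d}(A,x),\notag\\
    s_2(x)&=K_{i-1,\,j',\,10^4d}\bigl(A^{j'}_{s_1(x)},x\bigr),\label{eq:recursion}\\
    K_{i,j,d}(A,x)&=\pi_{i+2,d}\bigl(A^{j''}_{s_2(x)}\,x\bigr).\notag
\end{align}
Both recursive calls have admissible parameters because $10^4\leq2^{16}$. The seeds $s_1(x)$ and $s_2(x)$ correspond to $a=2d$ and $a=200d$ in Lemma \ref{lem:A}. That lemma applies since $D_{j'},D_{j''}\geq g\geq2^{26}d$. Condition \eqref{eq:admissible} also implies $0.9g/(i+2)\geq d$, so the products are defined.

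\begin{lem}\label{lem:queries}
    For fixed $A$, the value $K_{i,j,d}(A,x)$ can be determined by adaptively evaluating at most $2^{14i}d$ polynomials of degree at most $i+2$ at $x$. For $i\geq1$, the pair $(s_1(x),s_2(x))$ can be determined with at most $2^{14i}d$ polynomials of degree at most $i+1$.
\end{lem}

\begin{proof}
    For $i=0$, one evaluates $d$ quadratic polynomials. Let $i\geq1$. One first determines $s_1(x)$, which fixes the linear map in the second call, and then $s_2(x)$. By induction, this takes at most $10100\cdot2^{14(i-1)}d$ evaluations of degree at most $i+1$. Now the last linear map is fixed, and $d$ evaluations of degree at most $i+2$ give the output. The total is at most $2^{14i}d$.
\end{proof}

\subsection{Completion of the proof}

\begin{lem}\label{lem:induction}
    Let $(i,j,d)$ be admissible, let $V$ be a flat of dimension at least $D_j$, and let $A:\F^h\to\F^{w_j}$ be onto on $V$. Then $K_{i,j,d}(A,\cdot)$ is a $(D_j-D_{j+2^i},2^{-d})$-lock on $V$.
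\end{lem}

\begin{proof}
    We use induction on $i$. Let $X$ be uniform on $V$, and let $T$ be a parity tree of depth $D_j-D_{j+2^i}$.

    For $i=0$, there are at most $2^{D_j/20}$ leaves, and each is cut out of $V$ by affine equations. For a leaf $W$, consider the measure $\nu(y)=\Prob[X\in W,\ \pi_{2,d}(AX)=y]$. By Lemma \ref{lem:corr}, its nontrivial Fourier coefficients have modulus at most $2^{1-w_j/8}$. Summing \eqref{eq:xor} over the leaves bounds the distance in the definition of a lock by
    \[
        \frac12\cdot2^{D_j/20}\cdot2^{d/2}\cdot2^{1-w_j/8}\leq2^{d/2-D_j/16}\leq2^{-d},
    \]
    where we used $w_j\geq0.9D_j$ and $D_j\geq2^{10}d$.

    Now let $i\geq1$. Let $W'$ be the leaf of $X$ after the first $D_j-D_{j'}$ queries, and let $W$ be its leaf after all queries. Then $\dim W'\geq D_{j'}$ and $\dim W\geq D_{j''}$. Call $s\in\F^{100d}$ \textit{good for $W'$} if $A^{j'}_s$ is onto on $W'$, and call $s\in\F^{10^4d}$ \textit{good for $W$} if $A^{j''}_s$ is onto on $W$. Other seeds are \textit{bad}. By Lemma \ref{lem:A}, the bad seeds have density at most $2^{-2d}$ in the first case and at most $2^{-200d}$ in the second.

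    \textit{The first seed.} By induction, $s_1$ is a $(D_j-D_{j'},2^{-100d})$-lock on $V$. Thus \eqref{eq:avoid} gives
    \begin{equation}\label{eq:first}
        \Prob[s_1(X)\text{ is bad for }W']\leq2^{-100d}+2^{-2d}.
    \end{equation}

    \textit{The second seed.} We do not condition on $s_1(X)$, since $X$ would then no longer be uniform on a flat. Instead, for each fixed $s\in\F^{100d}$, put
    \[
        Y_s=K_{i-1,\,j',\,10^4d}(A^{j'}_s,X).
    \]
    Conditioned on $W'$, the input $X$ is uniform on $W'$, and the rest of $T$ is a parity tree of depth $D_{j'}-D_{j''}$. If $s$ is good for $W'$, the induction hypothesis applies to $W'$ and $A^{j'}_s$. By \eqref{eq:avoid},
    \[
        \Prob[s\text{ is good for }W',\ Y_s\text{ is bad for }W]\leq2^{-10^4d}+2^{-200d}.
    \]
    Since $s_2(X)=Y_{s_1(X)}$, a union bound over the $2^{100d}$ values of $s$, together with \eqref{eq:first}, yields
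    \begin{equation}\label{eq:second}
        \Prob[s_2(X)\text{ is bad for }W]\leq2^{-2d}+3\cdot2^{-100d}\leq2^{-d-1}.
    \end{equation}

    \textit{The output.} Put $H=2^{14i}d$ and $e=i+2$. By Lemma \ref{lem:queries}, $\F^h$ is partitioned into at most $2^H$ cells on each of which $s_2$ is constant. Each cell is a common zero set of polynomials of degree less than $e$. Fix a leaf $W$, and define
    \[
        \nu(y)=\Prob\bigl[s_2(X)\text{ is good for }W,\ K_{i,j,d}(A,X)=y\bigm\vert W\bigr].
    \]
    On a cell where $s_2$ takes a good value $s$, the output equals $\pi_{e,d}(A^{j''}_sx)$, and $A^{j''}_s$ is onto on $W$. Apply Lemma \ref{lem:corr} on the flat $W$ to each such cell. By \eqref{eq:admissible},
    \[
        \frac{w_{j''}}{e2^e}\geq\frac{0.9\cdot2^{16i+10}d}{4^{i+2}}\geq57H.
    \]
    Therefore every nontrivial Fourier coefficient of $\nu$ has modulus at most $2^H2^{1-57H}\leq2^{-3d}$. It follows from \eqref{eq:xor} that
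    \[
        \Delta\bigl(K_{i,j,d}(A,U_W),U_{\F^d}\bigr)\leq\Prob[s_2(X)\text{ is bad for }W\mid W]+2^{-2d}.
    \]
    By \eqref{eq:second}, the mean of the right-hand side over $W$ is at most $2^{-d-1}+2^{-2d}\leq2^{-d}$.
\end{proof}

The triple $(\log J,0,d_0)$ is admissible. Let $A$ be the projection onto the first $w_0$ coordinates, and put $K=K_{\log J,0,d_0}(A,\cdot)$. By Lemma \ref{lem:induction} with $V=\F^h$, this is an $(h-g,2^{-d_0})$-lock. Its evaluation involves fewer than $2J\leq2h$ calls, each of which performs polynomially many operations. This proves Theorem \ref{thm:lock}.

\section{Proof of Theorem \ref{thm:erasure}}\label{sect:erasureproof}

The data are encoded by a seeded linear code. Following \cite{GS}, the seed is written into a few randomly placed blocks which the decoder can recognize.

Put $\rho=r/N$. Let $q=2^b$ satisfy $16N\leq q<32N$, and let $Q$ be the least power of two with $Q\geq8b/\rho$. Set
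\[
    B=Q^2,\qquad\kappa=\sigma B.
\]
Then $b\geq5$ and $1600\leq B\leq(16b/\rho)^2$. It suffices to construct the code for $1\leq n\leq r-67\kappa B$.

\subsection{The inner code}

We use a small-bias code of \cite{AGHP}. Identify $v\in\F_q^2$ linearly with a binary polynomial of degree less than $2b$, and put
\[
    \Lambda(v)=\bigl(\Tr(\beta v(\alpha))\bigr)_{\alpha,\beta\in\F_Q}\in\F^B.
\]
A nonzero $v$ has fewer than $2b$ roots, so $\Lambda(v)$ has weight at least $(1-\rho/4)B/2$. Define $\chi(y)=\Lambda(y,y^3)$ for $y\in\F_q$. Given a set $S$ of coordinates, call $y$ \textit{ambiguous} if $\chi(y')_S=\chi(y)_S$ for some $y'\neq y$.

\begin{lem}\label{lem:inner}
    If $\lvert S\rvert\geq\rho B/2$, then at most $q/2$ elements are ambiguous.
\end{lem}

\begin{proof}
    Let $Z$ be the space of all $v$ with $\Lambda(v)_S=0$. Estimating the average weight of $\Lambda(v)$ over $Z$ from both sides gives
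    \[
        (1-1/\lvert Z\rvert)(1-\rho/4)\leq1-\rho/2.
    \]
    Hence $\lvert Z\rvert\leq4/\rho$. An ambiguous $y$ satisfies $y^3+(y+v_1)^3=v_2$ for some $(v_1,v_2)\in Z$ with $v_1\neq0$. This is a quadratic equation in $y$, so there are at most $8/\rho\leq8N\leq q/2$ ambiguous elements.
\end{proof}

\subsection{Encoding and decoding}

Divide the $N$ positions into blocks of length $B$ and fewer than $B$ leftover positions. Label the blocks by distinct elements of $\F_q$, and also by distinct elements of $\F_{2^B}$. Both labels of a block are written $i$. Fix a set $\mathcal C\subset\F_q$ of size $\lceil32\kappa Bq/r\rceil$. Its density lies between $32\kappa B/r$ and $33\kappa B/r$.

The encoder chooses the following independently and uniformly:
\begin{enumerate}
    \item a seed $s$ for the maps $M_s:\F^N\to\F^n$ of Lemma \ref{lem:M}, with $a=3\sigma$ and $\lambda=b$;
    \item polynomials $p_1$ over $\F_{2^B}$ and $p_2$ over $\F_q$, both of degree less than $2\sigma$;
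    \item the $2\sigma$ lowest coefficients of a polynomial $p_3$ over $\F_q$ of degree less than $\kappa$.
\end{enumerate}
The other coefficients of $p_3$ store $(s,p_1,p_2)$, padded with zeros. This is possible because $152\sigma b+2\sigma B\leq(\kappa-2\sigma)b$.

To encode $x\in\F^n$, compute $M_s^\top x\in\F^N$ and add $p_1(i)$ to each block $i$. If $p_2(i)\in\mathcal C$, then $i$ is called a \textit{control block} and is overwritten by $\chi(p_3(i))$. For fixed random choices, this encoding is affine in $x$.

Given $R$, call a block \textit{rich} if it contains at least $\rho B/2$ positions of $R$. For each rich block $i$, the decoder tests all $y\in\F_q$. If exactly one $\chi(y)$ agrees with the received bits, it records the pair $(i,y)$. It then uses Reed--Solomon decoding to find a polynomial of degree less than $\kappa$ which disagrees with fewer than $\sigma$ recorded pairs. From this polynomial it reads off $(s,p_1,p_2)$. Finally, it discards the control blocks, removes the masks $p_1(i)$, and solves the remaining linear system for $x$. If any step fails, it outputs $0$. All steps take polynomial time.

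\subsection{The error probability}

Fix $x$ and $R$. The blocks which are not rich contain at most $r/2$ positions of $R$. Hence there are at least $(r/2-B)/B\geq r/(4B)$ rich blocks.

We use the following inequality of Bellare and Rompel \cite{BR}. If $\sigma\geq2$ and $Y$ is a sum of $2\sigma$-wise independent random variables with values in $[0,1]$, then for $\mu=\E Y$ and $z>0$,
\begin{equation}\label{eq:BR}
    \Prob[\lvert Y-\mu\rvert\geq z]\leq8\left(\frac{2\sigma\mu+4\sigma^2}{z^2}\right)^\sigma.
\end{equation}
The pairs $(p_2(i),p_3(i))$ are uniform and $2\sigma$-wise independent, since the lowest coefficients of $p_3$ are independent of $(s,p_1,p_2)$. Four events have to be excluded.

\textit{Too few correct pairs.} Every rich control block whose value $p_3(i)$ is not ambiguous contributes the correct pair $(i,p_3(i))$. By Lemma \ref{lem:inner}, the expected number $\mu$ of such blocks is at least $4\kappa$. By \eqref{eq:BR} with $z=\mu/2$, there are fewer than $2\kappa$ of them with probability at most $8\cdot2^{-8\sigma}$.

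\textit{Too many incorrect pairs.} A control block never produces an incorrect pair. Another rich block can do so only if its masked data agree with some $\chi(y)$ on the received positions, of which there are at least $\rho B/2\geq4b$. Given $s$, the masked data of any $\sigma$ blocks are independent and uniform, and for each block this agreement has probability at most $q^{-3}$. Thus $\sigma$ or more incorrect pairs occur with probability at most $N^\sigma q^{-3\sigma}\leq2^{-8\sigma}$.

\textit{Too many overwritten positions.} Let $Y$ be the number of positions of $R$ in control blocks, divided by $B$. Its mean is at most $33\kappa$. By \eqref{eq:BR} with $z=33\kappa$, we have $Y>66\kappa$ with probability at most $8\cdot2^{-8\sigma}$.

\textit{Deficient rank.} Let $R'$ be the set of positions of $R$ outside the control blocks. It is independent of $s$. If $Y\leq66\kappa$, then $\lvert R'\rvert\geq n+\kappa B\geq n+3000\sigma$. By Lemma \ref{lem:M}, the columns of $M_s$ indexed by $R'$ then have rank $n$, except with probability $b2^{-3\sigma}$.

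If none of these events occurs, at least $2\kappa\geq\kappa+2\sigma$ pairs are recorded and fewer than $\sigma$ are incorrect. So the decoder finds $p_3$, and the linear system determines $x$. As $b\leq\sigma+5$, the error probability is at most
\[
    17\cdot2^{-8\sigma}+(\sigma+5)2^{-3\sigma}\leq2^{-\sigma}.
\]
This proves Theorem \ref{thm:erasure}.

\section{Conclusion}\label{sect:conclusion}

\subsection{Summary}

Explicit secret sharing with one-bit shares achieves the same optimal rate against adaptive adversaries as against nonadaptive ones. For $r=\Omega(N)$, negligible leakage and error are compatible with a secret length within a polylogarithmic additive term of $r-t$. Semantic security comes from a decomposition of the cube in which every part is pseudorandom. The decomposition is obtained from a seeded linear map, whose seed is hidden by a lock applied to the encoder's own randomness.

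\subsection{Practical aspects and limitations}

The algorithms run in polynomial time, but the constants are far too large for practical use, and the exponent $17$ has not been optimized. We do not know whether an explicit scheme can have $r-t=k+O(\sigma+\log N)$.

Two restrictions come from the erasure code alone. Because of the factor $(N/r)^4$, the loss is polylogarithmic only if $N/r$ is polylogarithmic. Moreover, as in the model of \cite{LCGSW}, nothing is claimed about a reconstructing set which is chosen after shares have been inspected.

\appendices

\section{Proofs of Lemmas \ref{lem:A} and \ref{lem:M}}\label{app:linear}

We use the following result.

\begin{lem}[\cite{GUV}, Theorem 3.3]\label{lem:GUV}
    Let $E$ be irreducible of degree $\nu$ over $\F_q$, and let $\theta,\mu$ be positive integers. For a polynomial $p$ of degree less than $\nu$ and $y\in\F_q$, put
    \[
        \Gamma_y(p)=\bigl((p^{\theta^i}\bmod E)(y)\bigr)_{0\leq i<\mu}\in\F_q^\mu.
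    \]
    Then every set $V$ of at most $\theta^\mu$ such polynomials satisfies
    \[
        \sum_{y\in\F_q}\lvert\Gamma_y(V)\rvert\geq\bigl(q-(\nu-1)(\theta-1)\mu\bigr)\lvert V\rvert.
    \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:A}]
    Take $q=2^{25a}$ and $\theta=2^{20a}$. Let $\nu\leq2n$, $1\leq D'\leq n$ and $\mu=\lceil D'/(20a)\rceil$. Since $\theta$ is a power of two, $\Gamma_y$ restricts to an $\F$-linear map $\F^\nu\to\F^{25a\mu}$, which is computable by repeated squaring. Let $V$ be a subspace of dimension $D'$. If $\Gamma_y$ is not injective on $V$, then $\lvert\Gamma_y(V)\rvert\leq\lvert V\rvert/2$. By Lemma \ref{lem:GUV}, the fraction of such $y$ is at most
    \[
        2\nu\the\mu/q\leq4n^22^{-5a}\leq2^{-a-1}.
    \]

    We apply this construction twice with independent seeds $y,y'$. It is enough to consider a subspace $V\subset\F^n$ of dimension exactly $D$. The first map $\Gamma_y:\F^n\to\F^{n_1}$ is taken with $D'=D$, so that $5D/4\leq n_1\leq5D/4+25a\leq2n$. The second map $\Gamma'_{y'}:\F^{n_1}\to\F^{n_2}$ is taken with $D'=n_1-D$. Its kernel has dimension at least
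    \[
        n_1-n_2\geq n_1-\tfrac54(n_1-D)-25a\geq\tfrac{15}{16}D-32a\geq0.9D.
    \]
    Compute linearly independent vectors $z_1,\ldots,z_{\lceil0.9D\rceil}$ in this kernel, and set
    \[
        A_{(y,y')}x=\bigl(\langle z_i,\Gamma_yx\rangle\bigr)_i.
    \]
    With probability at least $1-2^{-a}$, the space $V_1=\Gamma_yV$ has dimension $D$ and $\Gamma'_{y'}$ is injective on $V_1^\perp$. In this case, no nontrivial linear combination of the $z_i$ is orthogonal to $V_1$. Hence $A_{(y,y')}$ is onto on $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:M}]
    Put $D_0=k+1000a$, and define $D_{j+1}=D_j-\lceil0.9D_j\rceil$ as long as $D_j\geq1000a$. Since $D_{j+1}\leq D_j/10$, there are at most $\lambda$ steps. Stack the maps of Lemma \ref{lem:A} for these dimensions, with independent seeds. The resulting matrix has more than $k$ rows.

    Let $V_0$ be a subspace of dimension $D_0$, and let $V_{j+1}$ be the intersection of $V_j$ with the kernel of the $j$-th map. If $\dim V_j=D_j$, then that map is onto on $V_j$ except with probability $2^{-a}$, and in this case $\dim V_{j+1}=D_{j+1}$. So the stacked matrix is onto on $V_0$ with probability at least $1-\lambda2^{-a}$. Let $M_s$ consist of its first $k$ rows. Whenever these are linearly dependent, replace them by a fixed matrix of rank $k$. This does not change any map which was onto on $V_0$.
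\end{proof}

\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

Put $g=r-t$ and $\varepsilon=\Lad$. Choose disjoint sets $I$ and $I'$ of $t-1$ and $4g$ players. Let $P_0,P_1$ be the distributions of the shares of two distinct secrets. For $z\in\F^I$, let $w(z)$ be the smaller of $P_0[x_I=z]$ and $P_1[x_I=z]$. Then $\sum_zw(z)\geq1-\varepsilon$. Define a measure on pairs $(x^0,x^1)$ by choosing $z$ with weight $w(z)$ and then drawing $x^0$ and $x^1$ independently from $P_0$ and $P_1$ conditioned on $x_I=z$. Its marginals are bounded above by $P_0$ and $P_1$.

Fix $i\in I'$ and put $p_j(z)=P_j[x_i=1\mid x_I=z]$. The distributions of the $t$ shares in $I\cup\{i\}$ have distance at most $\varepsilon$, which implies $\sum_zw(z)\lvert p_0(z)-p_1(z)\rvert\leq2\varepsilon$. Moreover,
\[
    p_0p_1+(1-p_0)(1-p_1)\geq\tfrac12\bigl(1-\lvert p_0-p_1\rvert\bigr).
\]
Thus the pairs with $x^0_i=x^1_i$ have measure at least $1/2-3\varepsilon/2\geq3/8$.

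Outside a set of measure at most $2\cdot2^{4g}\Pe$, both words are decoded correctly from every set $I\cup S$ with $S\subset I'$ and $\lvert S\rvert=g+1$. Two such words agree in at most $g$ of the $4g$ positions of $I'$, because they agree on $I$ and encode different secrets. Averaging over $i\in I'$ gives $3/8\leq1/4+2^{4g+1}\Pe$, which is the claim.

\end{document}
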